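\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
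\DeclareMathOperator{\MIE}{MIE}

\title[Strange correlators of quantum Hall states]{A sum rule for the strange correlators of quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
You, Bi, Rasmussen, Slagle and Xu predicted that the strange correlators between a two-dimensional topological state and a product state decay at most algebraically. We prove this for every gapped, charge-conserving lattice system with non-zero Hall conductance, when the product state is drawn from the Born distribution of the ground state. Nothing is assumed about the strength of the interaction, periodicity or topological order. The proof rests on a sum rule: for almost every reference state, a weighted sum of strange correlators at distances of order $L$ gives the Hall conductance, up to errors smaller than any power of $1/L$. It follows that some strictly local neutral observables have strange correlators decaying on average no faster than $L^{-2}$, which is optimal, and that measurement-induced entanglement is long-ranged. We also show that, for exponentially decaying interactions, the prediction fails for a prescribed reference state, even in periodic systems.
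\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Recognizing a topological phase of matter from its bulk wave function is a basic problem of many-body theory. Ordinary correlation functions are of little help, since the spectral gap makes all of them decay exponentially. You, Bi, Rasmussen, Slagle and Xu \cite{YBRSX} proposed to look instead at matrix elements between the ground state $\Psi$ and a product state $\ket{n}$ which respects the symmetry of the system. In connected form, these \emph{strange correlators} read
\begin{equation}\label{eq:intro}
\Co_n(A,B)=\frac{\bra{n}AB\ket{\Psi}}{\langle n|\Psi\rangle}
-\frac{\bra{n}A\ket{\Psi}}{\langle n|\Psi\rangle}\,
\frac{\bra{n}B\ket{\Psi}}{\langle n|\Psi\rangle}.
\end{equation}
Their prediction, which we call the \emph{strange correlator conjecture}, concerns non-trivial short-range entangled states in one and two dimensions. It says that for suitable local observables the strange correlator tends to a constant, or decays as a power of the distance. The argument in its favour exchanges space and imaginary time, which turns the overlap $\langle n|\Psi\rangle$ into the partition function of an edge. This requires a Lorentz-invariant continuum description.

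In one dimension the conjecture can be justified rigorously through string order, see \cite[Sec.~2.3]{EKLH}. In two dimensions it has been checked for periodic free fermions and for special wave functions \cite{YBRSX,ScaffidiRingel,Lepori}, and tested numerically in interacting models \cite{Wu}. To our knowledge, no proof covers all the states of an interacting two-dimensional phase. Lepori \textsl{et al.}~\cite{Lepori} also leave open whether the Chern number can be read off directly from strange correlators. A related quantity is the \emph{measurement-induced entanglement} \cite{Lin}, for which Cheng \textsl{et al.}~\cite{Cheng} found a power law numerically in a non-interacting Chern insulator. Field theory predicts algebraic correlations in dephased Hall states as well \cite{Sarma}.

\medskip

Here we decide the conjecture for gapped systems with exponentially decaying interactions and Hall conductance $\sigma\neq0$. The answer depends on how the reference state is chosen: the conjecture holds for \emph{almost every} reference state, but not for \emph{every} one.

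For the positive statement we draw $n$ with the Born probability $|\langle n|\Psi\rangle|^2$, as was done in \cite{LeeYouXu,Cheng}. In other words, $n$ is a snapshot of the occupation numbers in the ground state. We prove (Theorem~\ref{thm:main}) that for almost every $n$
\begin{equation}\label{eq:introsum}
\sum_{e,e'}w_L(e,e')\,\Co_n(K_e,K_{e'})=\iu\,\sigma+\Or(L^{-\infty}).
\end{equation}
The observable $K_e$ is the local polarization at the lattice edge $e$, and does not depend on $n$. The weights are explicit, bounded by $L^{-2}$, and supported on $\Or(L^4)$ pairs of edges \emph{at distance at least $L$}. Thus the long-distance strange correlators of one typical reference state determine the Hall conductance, and if $\sigma\ne0$ their average size is at least of order $L^{-2}$. The lower bound persists for strictly local observables and for large finite samples (Corollary~\ref{cor:decay}). It implies that measurement-induced entanglement is long-ranged (Theorem~\ref{thm:mie}). Among neutral observables the exponent $2$ cannot be improved (Proposition~\ref{prop:sharp}).

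For the negative statement we fix the reference state first. After adding neutral ancillas, an arbitrarily small deformation within the phase makes all its connected strange correlators vanish at large distance (Theorem~\ref{thm:counter}). The deformation preserves periodicity.

\medskip

The proof of \eqref{eq:introsum} has two ingredients.
\begin{enumerate}[leftmargin=*]
\item A slowly varying linear potential can be \emph{dressed} so that it does not excite the ground state \cite{HastingsWen,BBDF,KS}. Where two dressed potentials cross, their commutator acts on the ground state as the number $\iu\sigma$, to all orders in the slope (Theorem~\ref{thm:comm}).
\item The reference state is an eigenvector of the \emph{bare} potentials. This turns the strange expectation of the commutator into strange correlators between distant regions (Proposition~\ref{prop:identity}).
\end{enumerate}
The commutator of dressed charges is a known expression for the Hall conductance \cite{KS,BCFO}. Its one-particle version is $[PX_1P,PX_2P]$, with $P$ the Fermi projection, and a reduction to that commutator is used in \cite{MM} to exclude power-law corrections to the Hall current. Our second step can be viewed as a lattice form of the principle that an anomaly forces current correlations to be long-ranged \cite{ColemanGrossman}.

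The results apply to integer and fractional Chern insulators, to bosonic integer quantum Hall states, and to spin-conserving quantum spin Hall insulators, where the charge is the number of spin-up electrons. Disorder is allowed as long as the gap stays open. The positive statement does not cover phases protected only by discrete symmetries. The counterexample has rapidly decaying tails, so it leaves open the case of a prescribed reference state with interactions of strictly finite range. We claim no converse, since trivial states can have long-ranged strange correlators too \cite{Cheng,Gao}.

\medskip

Section~\ref{sec:model} fixes the framework and defines strange correlators in infinite volume. The dressed potentials are studied in Section~\ref{sec:dressed}, and the sum rule is proved in Section~\ref{sec:main}. Section~\ref{sec:mie} treats measurement-induced entanglement, and Section~\ref{sec:optimal} contains the two optimality statements. Standard material on dressed charges and on moments of smeared observables is placed in the Appendices.

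\section{Lattice systems and mathematical framework}\label{sec:model}

\subsection{Observables and charge}

We write $|x|$ for the maximum norm on $\Z^2$, and set $\Lambda_r(x):=\{y:|y-x|\le r\}$ and $\Lambda_r:=\Lambda_r(0)$. Each site carries a copy of the same finite-dimensional Hilbert space, with a distinguished orthonormal basis $\{\ket{s}\}_{s\in S}$. It also carries a copy $q_x$ of a \emph{charge} operator, diagonal in this basis and with integer spectrum. For fermions the space is graded, the basis vectors have definite parity, and only even operators are considered. In all cases, operators with disjoint supports commute.

Let $\A_X$ be the algebra of observables supported in a finite set $X$, and $\A$ the quasi-local algebra. An observable is \emph{neutral} if it is invariant under the $U(1)$ action generated by the total charge. For a real function $f$ of finite support we set
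\[
Q(f):=\sum_x f(x)\,q_x .
\]
Let $v_1,v_2$ be the unit vectors of $\Z^2$. The edge $e=(x,j)$ joins $x$ to $x+v_j$, and $\di f(e):=f(x+v_j)-f(x)$. When speaking of positions and distances we identify $e$ with $x$.

\begin{definition}
An \emph{edge field} is a family $A=(A_e)$ of self-adjoint neutral elements of $\A$ such that, for all $p\in\N$,
\[
[A]_p:=\sup_e\Big(\norm{A_e}+\sup_{r\ge0}\,(1+r)^p\,\norm{A_e-A_e^{(r)}}\Big)<\infty .
\]
Here $A_e^{(r)}$ is the trace-preserving conditional expectation of $A_e$ onto $\A_{\Lambda_r(e)}$, which is again self-adjoint and neutral. For a finitely supported real function $a$ on edges we put $A(a):=\sum_e a(e)A_e$.
\end{definition}

The symbol $\Or(r^{-\infty})$ denotes a quantity bounded in norm by $C_p(1+r)^{-p}$ for every $p$. An edge field satisfies
\begin{equation}\label{eq:local}
\begin{aligned}
{}[A_e,A_{e'}]&=\Or(|e-e'|^{-\infty}),\\
[Q(f),A_e]&=\Or(r^{-\infty})\quad\text{if $|f|\le1$ and $f$ is constant on $\Lambda_r(e)$}.
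\end{aligned}
\end{equation}
The second bound follows from $[q_x,A_e]=\Or(|x-e|^{-\infty})$ and from neutrality, which gives $\sum_x[q_x,A_e]=0$.

\subsection{Strange correlators}

Reference states are labelled by configurations $n\in S^{\Z^2}$. Let $P_{n,r}\in\A_{\Lambda_r}$ be the projection onto $\bigotimes_{x\in\Lambda_r}\ket{n_x}$. A state $\psi$ on $\A$ defines the \emph{Born measure} $\mu_\psi$ on $S^{\Z^2}$, which gives probability $\psi(P_{n,r})$ to the corresponding cylinder set. We denote its expectation by $\Ex_\psi$, and we write $\norm{A}_\psi:=\psi(A^*A)^{1/2}$.

\begin{definition}\label{def:strange}
Whenever the denominators are non-zero and the limits exist, the \emph{strange expectation} and the connected \emph{strange correlator} are
\[
\varphi_n^\psi(A):=\lim_{r\to\infty}\frac{\psi(P_{n,r}A)}{\psi(P_{n,r})},
\qquad
\Co_n^\psi(A,B):=\varphi_n^\psi(AB)-\varphi_n^\psi(A)\,\varphi_n^\psi(B).
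\]
\end{definition}

Suppose that $\psi$ is given by a vector $\Psi$ which is a superposition of countably many configurations. Examples are a finite sample, extended by a fixed configuration outside, and a state of finitely many particles. Then $P_{n,r}\Psi\to\langle n|\Psi\rangle\ket{n}$, and Definition~\ref{def:strange} reduces to \eqref{eq:intro}. We drop the indices $\psi$ and $n$ when no confusion can arise.

\begin{lemma}\label{lem:strange}
For every state $\psi$ and all $A,B\in\A$, the quantities above exist $\mu_\psi$-almost everywhere, and
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:L2} $\Ex_\psi|\varphi(A)|^2\le\norm{A}_\psi^2$;
\item\label{it:L1} $\Ex_\psi|\Co(A,B)|\le\norm{AB}_\psi+\norm{A}_\psi\norm{B}_\psi\le2\norm{A}\,\norm{B}_\psi$;
\item\label{it:diag} $\Co(Q(f),B)=0$ for every finitely supported $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a projection $P$ we have $|\psi(PA)|^2\le\psi(P)\,\psi(A^*PA)$. In particular $\psi(PA)=0$ if $\psi(P)=0$, so the ratios in Definition~\ref{def:strange} form a martingale in $r$. Summing the same inequality over the configurations in $\Lambda_r$ bounds the second moment of this martingale by $\psi(A^*A)$. The martingale convergence theorem gives existence and \ref{it:L2}. Item \ref{it:L1} follows by the Cauchy--Schwarz inequality. For \ref{it:diag}, note that $P_{n,r}Q(f)=\bra{n}Q(f)\ket{n}P_{n,r}$ for large $r$.
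\end{proof}

\subsection{The model}

We work in the setting of \cite{KS}.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[label=$(\mathrm{H}_{\arabic*})$,leftmargin=*]
\item\label{H1} The Hamiltonian is a formal sum $H=\sum_xh_x$ of self-adjoint neutral terms. There are $J,\xi>0$ such that $\norm{h_x}\le J$ and, for every $r$, the distance from $h_x$ to $\A_{\Lambda_r(x)}$ is at most $J\eu^{-r/\xi}$.
\item\label{H2} The state $\omega$ is a pure ground state of $H$. In its GNS representation, $0$ is a simple eigenvalue of the Hamiltonian, and the rest of the spectrum lies in $[\Delta,\infty)$ with $\Delta>0$.
\end{enumerate}
\end{assumption}

Constants $C,c>0$ may depend on the model, but never on the length scale $L$ introduced below. The gap enters only through the following known facts, which are discussed in Appendix~\ref{app:K}. Let $\theta_j^s$ be the indicator function of the half-plane $\{x_j>s\}$.

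\begin{proposition}\label{prop:facts}
Under Assumption~\ref{ass} the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:cluster} For $A\in\A_X$ and $B\in\A_Y$,
\[
|\omega(AB)-\omega(A)\omega(B)|\le C\,|X|\,|Y|\,\norm{A}\,\norm{B}\,\eu^{-c\dist(X,Y)} .
\]
\item\label{it:K} There is an edge field $K$, with $\omega(K_e)=0$, such that for every finitely supported $f$ the self-adjoint operator
\[
F(f):=Q(f)-\omega(Q(f))-K(\di f)
\]
satisfies $\norm{F(f)}_\omega=0$.
\item\label{it:sigma} The absolutely convergent sum
\begin{equation}\label{eq:sigma}
\sigma:=\iu\sum_{e,e'}\di\theta_1^s(e)\,\di\theta_2^t(e')\,\omega([K_e,K_{e'}])
\end{equation}
does not depend on $s,t\in\Z$.
\end{enumerate}
\end{proposition}

The number $\sigma$ is the \emph{Hall conductance} of $\omega$, see \cite[Sec.~4]{KS} and \cite[Sec.~4]{BCFO}. Units are such that $2\pi\sigma$ is the Chern number for free fermions, up to the choice of orientation.

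\section{Dressed linear potentials and their commutator}\label{sec:dressed}

In this Section we construct two potentials of slope $1/L$, which are linear in orthogonal directions near the origin and have finite support. Let $L\ge8$ be an integer, let $u(t):=\min\{1,\max\{0,5-t\}\}$, and define
\[
f_j(x):=u\big(|x-5Lv_j|/L\big),\qquad j=1,2 .
\]
On $\Lambda_{4L}$ the function $f_j$ depends only on $x_j$, and rises linearly from $0$ to $1$ as $x_j$ goes from $0$ to $L$. That is,
\begin{equation}\label{eq:ramp}
f_j=\frac1L\sum_{s=0}^{L-1}\theta_j^s\qquad\text{on }\Lambda_{4L}.
\end{equation}
We split the gradients into an inner and an outer part,
\[
\di f_j=a_j+b_j,\qquad a_j:=\mathbf 1_{\Lambda_{3L}}\,\di f_j .
\]
The four functions $a_j,b_j$ are bounded by $1/L$ and supported in $\Lambda_{10L}$. Moreover,
\begin{equation}\label{eq:apart}
\dist(\supp a_1,\supp b_2)\ge L,\qquad \dist(\supp a_2,\supp b_1)\ge L .
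\end{equation}
Indeed, $a_1$ is supported in $[0,L-1]\times[-3L,3L]$. An edge in $\supp b_2$ either has $|x|\ge4L$, or satisfies $0\le x_2<L$ by \eqref{eq:ramp}, and in that case $|x_1|>3L$. The second inequality follows by symmetry.

We now dress each potential in the inner region only, setting
\begin{equation}\label{eq:M}
M_j:=Q(f_j)-K(a_j)=F(f_j)+K(b_j)+\omega(Q(f_j)).
\end{equation}

\begin{theorem}\label{thm:comm}
Under Assumption~\ref{ass},
\[
\big\lVert [M_1,M_2]-\iu\sigma\big\rVert_\omega=\Or(L^{-\infty}).
\]
\end{theorem}

\begin{proof}
We compute the mean of the commutator, and then bound its variance.

Since $F(f_j)$ is self-adjoint and $\norm{F(f_j)}_\omega=0$, for all $A\in\A$ we have
\begin{equation}\label{eq:inv}
\omega([Q(f_j),A])=\omega([K(\di f_j),A]).
\end{equation}
The bare potentials commute with each other. Therefore
\begin{align*}
\omega([M_1,M_2])
&=\omega\big([K(a_1),K(a_2)]-[K(\di f_1),K(a_2)]-[K(a_1),K(\di f_2)]\big)\\
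&=-\omega([K(a_1),K(a_2)])+\Or(L^{-\infty}),
\end{align*}
where the second line uses \eqref{eq:local} and \eqref{eq:apart}. By \eqref{eq:ramp}, the number $\iu\,\omega([K(a_1),K(a_2)])$ is the average over $0\le s,t<L$ of the sum \eqref{eq:sigma}, restricted to edges in $\Lambda_{3L}$. By \eqref{eq:local} the restriction changes that sum by $\Or(L^{-\infty})$. Hence
\begin{equation}\label{eq:mean}
\omega([M_1,M_2])=\iu\sigma+\Or(L^{-\infty}).
\end{equation}

For the variance we compare with the commutator of the fully dressed potentials,
\begin{equation}\label{eq:full}
\begin{aligned}
{}[F(f_1),F(f_2)]={}&\sum_{e,e'}\di f_1(e)\,\di f_2(e')\,[K_e,K_{e'}]\\
&-\sum_{e'}\di f_2(e')\,[Q(f_1),K_{e'}]-\sum_e\di f_1(e)\,[K_e,Q(f_2)] .
\end{aligned}
\end{equation}
Restricting all three sums to $\Lambda_{3L}$ gives $[M_1,M_2]$. Call an edge \emph{active} if it is within distance $L/4$ of both $\supp\di f_1$ and $\supp\di f_2$. By \eqref{eq:ramp}, an active edge lies either in $\Lambda_{3L/2}$ or outside $\Lambda_{7L/2}$. We call it inner or outer accordingly.

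There are $\Or(L^4)$ terms in \eqref{eq:full}. By \eqref{eq:local}, a term is $\Or(L^{-\infty})$ if it contains an inactive edge, or one inner and one outer edge. In the remaining terms we replace each $K_e$ by $K_e^{(L/4)}$, at the same cost. This gives
\begin{align*}
[M_1,M_2]&=T_{\rm in}+\Or(L^{-\infty}),\\
[F(f_1),F(f_2)]&=T_{\rm in}+T_{\rm out}+\Or(L^{-\infty}),
\end{align*}
with $T_{\rm in}\in\A_{\Lambda_{2L}}$ and $T_{\rm out}\in\A_{\Lambda_{11L}\setminus\Lambda_{3L}}$. Both operators have norm bounded by a power of $L$.

By Proposition~\ref{prop:facts}\ref{it:K} we have $\norm{[F(f_1),F(f_2)]}_\omega=0$, and so $\norm{T_{\rm in}+T_{\rm out}}_\omega=\Or(L^{-\infty})$. With $T_0:=T_{\rm in}-\omega(T_{\rm in})$ it follows that
\[
\norm{T_0}_\omega^2=\omega(T_0^*T_{\rm in})=-\omega(T_0^*T_{\rm out})+\Or(L^{-\infty})=\Or(L^{-\infty}).
\]
The last step is Proposition~\ref{prop:facts}\ref{it:cluster}, together with $\omega(T_0^*)=0$. Combining this with \eqref{eq:mean} proves the claim.
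\end{proof}

\section{The sum rule and the decay of strange correlators}\label{sec:main}

To include strictly local observables in the statement, we define for $\ell\in\N$
\[
K_e^\ell:=K_e^{(\ell)}-\omega(K_e^{(\ell)})\in\A_{\Lambda_\ell(e)},
\]
and we set $K^\infty:=K$. Consider the weighted sum
\begin{equation}\label{eq:S}
\begin{aligned}
\Sigma^\psi_{L,\ell}(n)&:=\sum_{e,e'}w_L(e,e')\,\Co_n^\psi(K_e^\ell,K_{e'}^\ell),\\
w_L(e,e')&:=a_2(e)\,b_1(e')-a_1(e)\,b_2(e').
\end{aligned}
\end{equation}
The functions $a_1$ and $a_2$ live on edges of different directions, so $|w_L|\le L^{-2}$. By \eqref{eq:apart}, the weight vanishes unless the positions of $e$ and $e'$ form a pair in
\[
\Pairs_L:=\{(x,y)\in\Lambda_{10L}\times\Lambda_{10L}:\ |x-y|\ge L\}.
\]

A sequence of states $(\psi_N)$ \emph{approximates} $\omega$ if $\psi_N(A)\to\omega(A)$ for every local $A$, and hence for every $A\in\A$. One may take $\psi_N=\omega$. One may also take any finite-volume ground states with thermodynamic limit $\omega$, for which $\Co^{\psi_N}_n$ is literally given by \eqref{eq:intro}. No finite-volume gap is needed.

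\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $(\psi_N)$ approximate $\omega$. For every $p\in\N$ there is $C_p$, independent of the sequence, such that for all $L\ge8$ and $1\le\ell\le\infty$
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\ \Ex_{\psi_N}\big|\Sigma^{\psi_N}_{L,\ell}-\iu\sigma\big|\le C_p\,(L^{-p}+\ell^{-p}).
\end{equation}
In particular, for $\mu_\omega$-almost every $n$,
\[
\Sigma^\omega_{L,\infty}(n)=\iu\sigma+\Or(L^{-\infty}),
\]
with constants that depend on $n$.
\end{theorem}

For a local observable $A$, let $A_x$ denote its translate by $x$. We measure the size of a strange correlator at scale $L$ by
\[
D_L^\psi(A,B;n):=\frac1{|\Pairs_L|}\sum_{(x,y)\in\Pairs_L}|\Co^\psi_n(A_x,B_y)| .
\]
Let $\mathcal U_\ell$ be the finite set of neutral matrix units $\ket{s}\bra{s'}$ in $\A_{\Lambda_\ell}$, where $s,s'$ are configurations in $\Lambda_\ell$.

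\begin{corollary}\label{cor:decay}
In the setting of Theorem~\ref{thm:main}, assume that $\sigma\neq0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:prob} For every $\delta>0$ there are $\ell$, $L_0$ and $c>0$ such that, for all $L\ge L_0$,
\[
\liminf_{N\to\infty}\ \mu_{\psi_N}\Big\{n:\max_{A,B\in\mathcal U_\ell}D^{\psi_N}_L(A,B;n)\ge cL^{-2}\Big\}\ge1-\delta .
\]
\item\label{it:as} For $\mu_\omega$-almost every $n$ there are strictly local neutral observables $A,B$ with
\[
\limsup_{L\to\infty}\ L^2\,D_L^\omega(A,B;n)>0 .
\]
\end{enumerate}
\end{corollary}

Two preparatory steps precede the proofs. The first moves the commutator of Theorem~\ref{thm:comm} to long distances, and the second removes the tails of $K$.

\subsection{An algebraic identity}

\begin{proposition}\label{prop:identity}
For every state $\psi$, almost everywhere with respect to $\mu_\psi$,
\[
\varphi([M_1,M_2])=\Sigma_{L,\infty}+\Co\big(K(a_2),F(f_1)\big)-\Co\big(K(a_1),F(f_2)\big).
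\]
\end{proposition}

\begin{proof}
The disconnected terms cancel in a commutator, so
\[
\varphi([M_1,M_2])=\Co(M_1,M_2)-\Co(M_2,M_1).
\]
Insert the first expression in \eqref{eq:M} into the first argument of $\Co$, and the second expression into the second argument. The bare potential drops out by Lemma~\ref{lem:strange}\ref{it:diag}, and constants do not contribute to $\Co$. We find
\[
\Co(M_j,M_k)=-\Co\big(K(a_j),K(b_k)\big)-\Co\big(K(a_j),F(f_k)\big).
\]
By \eqref{eq:S} we have $\Sigma_{L,\infty}=\Co(K(a_2),K(b_1))-\Co(K(a_1),K(b_2))$, and the claim follows.
\end{proof}

\subsection{Truncation to strictly local observables}

Estimating the truncation error in \eqref{eq:S} term by term would cost a factor $L^2$, and would force $\ell$ to grow with $L$. We avoid this by estimating the smeared observables as a whole. Their fluctuations are of order one because the potentials vary slowly.

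\begin{proposition}\label{prop:trunc}
If $(\psi_N)$ approximates $\omega$, then uniformly in $L$
\[
\limsup_{N\to\infty}\ \Ex_{\psi_N}\big|\Sigma_{L,\infty}-\Sigma_{L,\ell}\big|=\Or(\ell^{-\infty}).
\]
\end{proposition}

\begin{proof}
The edge field $R:=K-K^\ell$ has zero mean in $\omega$. It satisfies $\norm{R_e}=\Or(\ell^{-\infty})$ and
\[
R_e-R_e^{(r)}=K_e-K_e^{(\max\{r,\ell\})}.
\]
Hence $[R]_3=\Or(\ell^{-\infty})$, and $[K^\ell]_3$ is bounded uniformly in $\ell$. For $(a,b)=(a_1,b_2)$ or $(a_2,b_1)$ we write
\begin{multline*}
\Co\big(K(a),K(b)\big)-\Co\big(K^\ell(a),K^\ell(b)\big)\\
=\Co\big(R(a),K(b)\big)+\Co\big(K^\ell(a),R(b)\big).
\end{multline*}
We apply the first inequality of Lemma~\ref{lem:strange}\ref{it:L1} to both terms. The resulting bound involves only the seminorms $\norm{\cdot}_{\psi_N}$ of operators that do not depend on $N$, and these converge to the seminorms $\norm{\cdot}_\omega$. By Lemma~\ref{lem:moments}\ref{it:second}, the limit is at most $C[R]_3([K]_3+[K^\ell]_3)$.
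\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:identity} and Lemma~\ref{lem:strange} give, for any state $\psi$,
\begin{align*}
\Ex_\psi|\Sigma_{L,\infty}-\iu\sigma|\le{}&\big\lVert[M_1,M_2]-\iu\sigma\big\rVert_\psi\\
&+2\norm{K(a_2)}\,\norm{F(f_1)}_\psi+2\norm{K(a_1)}\,\norm{F(f_2)}_\psi .
\end{align*}
Take $\psi=\psi_N$ and let $N\to\infty$ at fixed $L$. The second line tends to zero by Proposition~\ref{prop:facts}\ref{it:K}. The limit of the first term is $\Or(L^{-\infty})$ by Theorem~\ref{thm:comm}. Together with Proposition~\ref{prop:trunc} this proves \eqref{eq:main}.

For $\psi_N=\omega$ and $\ell=\infty$ we deduce that $\sum_LL^p\,|\Sigma_{L,\infty}-\iu\sigma|$ has finite expectation for every $p$. It is therefore finite almost surely, which is the second claim. \qed

\subsection{Proof of Corollary~\ref{cor:decay}}

Each $K_e^\ell$ is a linear combination of the translates to $e$ of the elements of $\mathcal U_\ell$, with coefficients bounded by $\norm{K^\ell_e}\le C$. Since $|w_L|\le L^{-2}$ and $|\Pairs_L|\le CL^4$, we get
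\[
|\Sigma_{L,\ell}(n)|\le C_\ell\,L^2\max_{A,B\in\mathcal U_\ell}D_L(A,B;n).
\]
Choose $\ell$ and $L_0$ so that the right-hand side of \eqref{eq:main}, with $p=1$, is at most $\delta|\sigma|/2$ for $L\ge L_0$. By Markov's inequality, the probability that $|\Sigma_{L,\ell}|<|\sigma|/2$ is then at most $\delta$ in the limit $N\to\infty$. This proves \ref{it:prob}.

Now take $\psi_N=\omega$. The events in \ref{it:prob} have probability at least $1-\delta$ for every $L\ge L_0$, so with probability at least $1-\delta$ infinitely many of them occur. Since $\mathcal U_\ell$ is finite, one pair $A,B$ then works for infinitely many $L$. Letting $\delta\to0$ gives \ref{it:as}. \qed

\section{Measurement-induced entanglement}\label{sec:mie}

Let $\Psi$ be a unit vector on a finite box, of definite parity in the fermionic case, and let $\psi$ be its state. Let $X,Y$ be disjoint subsets of the box. Measuring all the other sites in the distinguished basis gives an outcome $m$ with probability $p_m$, and leaves a unit vector $\chi_m$ on $X\cup Y$. The measurement-induced entanglement \cite{Lin} is
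\[
\MIE_\Psi(X:Y):=\sum_mp_m\,S_X(\chi_m),
\]
where $S_X$ is the von Neumann entropy of the restriction to $X$.

We shall use the rectangles $X_j$ of sites within distance $L/4$ of $\supp a_j$. Let $Y_j$ consist of all the sites of the box at distance at least $L/2$ from $X_j$. For the pair $X_j,Y_j$, the measured region is thus a collar of width about $L/2$ around a rectangle.

\begin{theorem}\label{thm:mie}
Let Assumption~\ref{ass} hold with $\sigma\ne0$. Let $\Psi_N$ be vectors as above on $\Lambda_N$, whose states approximate $\omega$. There are $\ell$, $L_0$ and $c>0$ such that, for all $L\ge L_0$,
\begin{gather}
\liminf_{N\to\infty}\ \frac1{|\Pairs_L|}\sum_{(x,y)\in\Pairs_L}\MIE_{\Psi_N}\big(\Lambda_\ell(x):\Lambda_\ell(y)\big)\ge cL^{-4},\label{eq:mie1}\\
\liminf_{N\to\infty}\ \max_{j=1,2}\ \MIE_{\Psi_N}(X_j:Y_j)\ge c .\label{eq:mie2}
\end{gather}
\end{theorem}

That measurement-induced entanglement controls averaged strange correlators was observed in \cite{Cheng}. We need the following version.

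\begin{lemma}\label{lem:mie}
For $A\in\A_X$ and $B\in\A_Y$,
\[
\Ex_\psi|\Co(A,B)|\le4\,\norm{A}\,\norm{B}\,\MIE_\Psi(X:Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
Regard vectors on $X\cup Y$ as functions of the configuration. For fermions, order the sites of $X$ before those of $Y$, so that $A$ and $B$ act on separate tensor factors. Using pointwise products, define the bilinear map
\[
\beta(\chi,\chi'):=\chi\cdot(AB\chi')-(A\chi)\cdot(B\chi').
\]
It satisfies $\norm{\beta(\chi,\chi')}_{\ell^1}\le2\norm{A}\norm{B}\norm{\chi}\norm{\chi'}$, and $\beta(\chi,\chi)=0$ when $\chi$ is a product vector. By \eqref{eq:intro},
\[
\Ex_\psi|\Co(A,B)|\le\sum_mp_m\,\norm{\beta(\chi_m,\chi_m)}_{\ell^1}.
\]
Let $\eta_m$ be the leading term in the Schmidt decomposition of $\chi_m$, and let $\lambda_m:=\norm{\eta_m}^2$. Then
\[
\beta(\chi_m,\chi_m)=\beta(\chi_m-\eta_m,\chi_m)+\beta(\eta_m,\chi_m-\eta_m),
\]
and $\norm{\chi_m-\eta_m}^2=1-\lambda_m\le-\ln\lambda_m\le S_X(\chi_m)$. Concavity of the square root finishes the proof.
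\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mie}]
By \eqref{eq:main} we can fix $\ell$ and $L_0\ge4\ell$ such that, for $L\ge L_0$,
\begin{equation}\label{eq:half}
\liminf_{N\to\infty}\Ex_{\psi_N}|\Sigma_{L,\ell}|\ge|\sigma|/2 .
\end{equation}
Apply Lemma~\ref{lem:mie} to each term of \eqref{eq:S}, and then the Cauchy--Schwarz inequality. This bounds $\Ex_{\psi_N}|\Sigma_{L,\ell}|$ by $CL^2$ times the square root of the average in \eqref{eq:mie1}, and so proves \eqref{eq:mie1}.

For \eqref{eq:mie2}, put $A:=K^\ell(a_1)$ and $B:=K^\ell(b_2)$. By \eqref{eq:apart}, for large $N$ they are supported in $X_1$ and $Y_1$ respectively. For $T>0$ define the spectral truncations $A_T:=A\,\mathbf 1(|A|\le T)$ and $B_T:=B\,\mathbf 1(|B|\le T)$. Lemma~\ref{lem:moments}\ref{it:fourth} gives
\[
\norm{A-A_T}_\omega+\norm{B-B_T}_\omega\le C/T .
\]
Now write
\[
\Co(A,B)=\Co(A_T,B_T)+\Co(A-A_T,B)+\Co(A_T,B-B_T).
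\]
We use Lemma~\ref{lem:mie} for the first term. For the other two we use Lemma~\ref{lem:strange}\ref{it:L1}, let $N\to\infty$, and factorize the seminorms of the products by Proposition~\ref{prop:facts}\ref{it:cluster}. The pair $(a_2,b_1)$ is treated in the same way. With \eqref{eq:half} we arrive at
\[
\frac{|\sigma|}2\le8T^2\liminf_{N\to\infty}\max_j\MIE_{\Psi_N}(X_j:Y_j)^{1/2}+\frac CT+\Or(L^{-\infty}).
\]
It remains to choose $T$ and $L_0$ large enough.
\end{proof}

\section{Optimality of the results}\label{sec:optimal}

\subsection{The exponent}

Consider spinless fermions on $\Z^2\simeq\Z+\iu\Z$, and fix $0<b<1$. Let $\mathcal F$ be the Fock space of entire functions that are square-integrable with weight $\eu^{-\pi b|z|^2}$. Since the density of $\Z^2$ exceeds $b$, the sampling theorem of \cite{SeipWallsten} says that
\[
W\colon\mathcal F\to\ell^2(\Z^2),\qquad (Wg)(z):=g(z)\,\eu^{-\pi b|z|^2/2},
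\]
is bounded above and below. Hence $WW^*$ has no spectrum in some interval $(0,2\delta)$. Its matrix elements have modulus proportional to $\eu^{-\pi b|z-z'|^2/2}$.

The second quantization of $\delta-WW^*$ therefore satisfies Assumption~\ref{ass}. Its ground state $\omega$ fills the range of $W$, which is the lattice Landau level of \cite{KapitMueller}, a band of Chern number $\pm1$. Polynomials are dense in $\mathcal F$, so $\omega$ is approximated by the states $\psi_N$ of the Slater determinants
\begin{equation}\label{eq:vdm}
\Psi_N(z_1,\dots,z_N)\propto\prod_{i<j}(z_i-z_j)\prod_i\eu^{-\pi b|z_i|^2/2}.
\end{equation}

\begin{proposition}\label{prop:sharp}
For these states and all strictly local neutral $A,B$ there is a constant $C$ such that, for all $N$ and all $x\ne y$,
\[
\Ex_{\psi_N}|\Co(A_x,B_y)|\le C\,|x-y|^{-2}.
\]
Hence $L^{-2}$ cannot be replaced in Corollary~\ref{cor:decay}\ref{it:prob} by any function of $L$ that decays more slowly.
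\end{proposition}

\begin{proof}
By linearity we may assume that $A$ and $B$ are matrix units. By Lemma~\ref{lem:strange}\ref{it:L1} we may also assume that $|x-y|$ is large. Then $A_x$ moves particles from sites $z'_i$ near $x$ to equally many sites $z_i$ near $x$. Likewise $B_y$ moves particles from sites $\zeta'_k$ to sites $\zeta_k$ near $y$.

Both $\varphi_n(A_xB_y)$ and $\varphi_n(A_x)\varphi_n(B_y)$ vanish unless the occupied sites of $n$ in the two supports are exactly the $z_i$ and the $\zeta_k$. In that case each strange expectation is a ratio of values of \eqref{eq:vdm}, obtained by substituting primed for unprimed positions. It follows that $\varphi_n(A_xB_y)=\kappa\,\varphi_n(A_x)\varphi_n(B_y)$, where
\[
\kappa=\prod_{i,k}\frac{(z_i'-\zeta_k')(z_i-\zeta_k)}{(z_i'-\zeta_k)(z_i-\zeta_k')}
=\prod_{i,k}\Big(1+\frac{(z_i'-z_i)(\zeta_k'-\zeta_k)}{(z_i'-\zeta_k)(z_i-\zeta_k')}\Big).
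\]
Thus $|\kappa-1|\le C|x-y|^{-2}$. Finally, $\Ex_{\psi_N}|\varphi(A_x)\varphi(B_y)|\le1$ by Lemma~\ref{lem:strange}\ref{it:L2}.
\end{proof}

\subsection{Prescribed reference states}

We now show that the words ``almost every'' cannot be removed. Let $H$ and $\omega$ satisfy Assumption~\ref{ass}, and fix a configuration $n$ with
\begin{equation}\label{eq:positive}
\omega(P_{n,r})>0\qquad\text{for all }r .
\end{equation}
Without this condition the strange correlators of $n$ are undefined. In the example above it holds for every $n$, because no non-zero vector of finite support lies in the range of $W$ or in its orthogonal complement. That example is periodic when $b$ is rational.

We add to each site a neutral bosonic \emph{marker} with basis $\ket0,\ket1,\ket2$ and Hamiltonian $\Delta(1-\ket0\bra0)$. Denote by $H_0$ the decoupled Hamiltonian, and by $\omega_0$ the product of $\omega$ with the state in which all markers are $0$. The reference configuration $n'$ is $n$ with all markers equal to $1$.

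\begin{theorem}\label{thm:counter}
There are $t_0>0$ and a path $(H_t,\omega_t)$, obtained from $(H_0,\omega_0)$ by a charge-conserving quasi-local dynamics, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:phase} Each $(H_t,\omega_t)$ satisfies Assumption~\ref{ass}, with the same gap and the same Hall conductance. It is periodic if $H$, $\omega$ and $n$ are.
\item\label{it:trivial} For all but countably many $t\in(0,t_0)$, the strange expectation $\varphi^{\omega_t}_{n'}(A)$ exists for every local $A$, and equals $\bra{n'}A\ket{n'}$. In particular $\Co_{n'}^{\omega_t}(A,B)=0$ for all local $A,B$ with disjoint supports.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in\Z^2$ and $k\ge1$, define the \emph{tile} $\ket{\tau_{x,k}}$ as the marker configuration on $\Lambda_k(x)$ equal to $1$ on the interior $\Lambda_{k-1}(x)$ and to $2$ on the remaining rim. Let $\ket{0_{x,k}}$ be the zero marker configuration on $\Lambda_k(x)$. Let $P_{x,k}$ project the original degrees of freedom in $\Lambda_k(x)$ onto $n$. Consider the neutral interaction
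\[
V_{x,k}:=\eu^{-k^3}\,P_{x,k}\otimes\big(\ket{\tau_{x,k}}\bra{0_{x,k}}+\ket{0_{x,k}}\bra{\tau_{x,k}}\big),
\]
and its Heisenberg dynamics $\gamma_t$. We put $\omega_t:=\omega_0\circ\gamma_t$, and obtain $H_t$ by applying $\gamma_{-t}$ to each term of $H_0$.

The Lieb--Robinson bound \cite{HastingsKoma,NachtergaeleSims} gives \ref{H1}, and \ref{H2} is preserved by conjugation. The Hall conductance is constant along such a path \cite[Thm.~1]{KS}. Periodicity is clear from the construction, so \ref{it:phase} holds.

Call a configuration \emph{admissible} if its non-zero markers form finitely many disjoint tiles, and the original degrees of freedom agree with $n$ on each tile. In an admissible configuration, the interiors of the tiles are exactly the connected components of the set of markers equal to $1$. Consequently $V_{x,k}$ can only erase one of the tiles, or create a new tile disjoint from the others. In both cases admissibility is preserved.

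Let $Z_r$ be the projection onto configurations whose markers equal $1$ on the ring $\Lambda_r\setminus\Lambda_{r-1}$, and write $P'_r:=P_{n',r}\le Z_r$. In an admissible configuration of this kind the ring, being connected, lies in the interior of a single tile. That interior is a square, so it contains $\Lambda_r$, and the configuration agrees with $n'$ there. It follows that
\[
\omega_t(Z_r-P_r')=0 .
\]
Indeed, this holds for the dynamics generated by finitely many $V_{x,k}$, and passes to the limit. An observable $A\in\A_{\Lambda_{r-1}}$ commutes with $Z_r$, and therefore
\begin{equation}\label{eq:collapse}
\omega_t(P'_rA)=\omega_t(P'_rAZ_r)=\omega_t(P'_rAP'_r)=\bra{n'}A\ket{n'}\,\omega_t(P'_r).
\end{equation}

It remains to check that $p_r(t):=\omega_t(P'_r)$ does not vanish. The norm of $V_{x,k}$ decays faster than exponentially in the cardinality of its support. By the commutator estimate in \cite[Thm.~6.2.4]{BR}, the function $p_r$ is then analytic on an interval $(-t_0,t_0)$ that does not depend on $r$. Let $\Psi_0$ be the GNS vector of $\omega_0$. We have $P'_r\Psi_0=0$, and the vectors $P'_rV_{x,k}\Psi_0$ are mutually orthogonal. Hence, by \eqref{eq:positive},
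\[
p_r''(0)=2\sum_{x,k}\norm{P'_rV_{x,k}\Psi_0}^2\ge2\,\eu^{-2(r+1)^3}\,\omega(P_{n,r+1})>0 .
\]
So each $p_r$ has at most countably many zeros in $(0,t_0)$. For every $t$ outside the union of these zero sets, \eqref{eq:collapse} proves \ref{it:trivial}.
\end{proof}

\begin{remark}
The proof does not use $\sigma\neq0$. The interaction $V$ commutes with every on-site unitary symmetry for which the vectors $\ket{n_x}$ are eigenvectors. The same counterexample is therefore available in symmetry-protected phases, for any symmetric reference state satisfying \eqref{eq:positive}. It has no analogue in one dimension, where the ring $\Lambda_r\setminus\Lambda_{r-1}$ is disconnected.
\end{remark}

\appendix

\section{Dressed charge and Hall conductance}\label{app:K}

We derive Proposition~\ref{prop:facts} from the literature. Item \ref{it:cluster} is the exponential clustering theorem \cite{HastingsKoma,NachtergaeleSims}, in the form quoted in \cite[Secs.~2.1--2.2]{KS}.

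For item \ref{it:K} we use the following result of \cite[Sec.~2.3]{KS}, obtained by applying the quasi-adiabatic filter to the electric current. There are self-adjoint neutral operators $K_{xy}=-K_{yx}$, with $\omega(K_{xy})=0$, such that
\begin{itemize}[leftmargin=*]
\item $\norm{K_{xy}}=\Or(|x-y|^{-\infty})$;
\item $K_{xy}$ is within $\Or(r^{-\infty})$ of $\A_{\Lambda_r(x)\cup\Lambda_r(y)}$, uniformly in $x$ and $y$;
\item the GNS vector of $\omega$ is an eigenvector of $q_x-\sum_yK_{xy}$ for every $x$.
\end{itemize}
Choose a shortest lattice path from $x$ to $y$, and let $\pi_{xy}(e)\in\{0,\pm1\}$ record how it traverses $e$. Then $f(y)-f(x)=\sum_e\pi_{xy}(e)\,\di f(e)$. Define
\[
K_e:=-\frac12\sum_{x,y}\pi_{xy}(e)\,K_{xy}.
\]
If $\pi_{xy}(e)\neq0$, both $x$ and $y$ are within distance $|x-y|$ of $e$. The first two properties thus show that $K$ is an edge field. By antisymmetry $K(\di f)=\sum_xf(x)\sum_yK_{xy}$, so the third property gives $\norm{F(f)}_\omega=0$.

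For item \ref{it:sigma}, absolute convergence follows from \eqref{eq:local}. Let $A$ be one of the operators $q_y$ or $K_{e'}$. The identity \eqref{eq:inv} holds for every finitely supported function, and by dominated convergence it extends to all bounded $f$ in the form
\begin{equation}\label{eq:inv2}
\sum_xf(x)\,\omega([q_x,A])=\sum_e\di f(e)\,\omega([K_e,A]).
\end{equation}
Take $f=\theta_1^s-\theta_1^{s+1}$, the indicator function of a vertical line. By \eqref{eq:inv2}, the values of \eqref{eq:sigma} at $s$ and at $s+1$ differ by the absolutely convergent sum
\[
\iu\sum_{x,e'}f(x)\,\di\theta_2^t(e')\,\omega([q_x,K_{e'}]).
\]
We sum over $e'$ first, and apply \eqref{eq:inv2} with the function $\theta^t_2$ and $A=q_x$. The result is zero, because the charges commute. Independence of $t$ is proved in the same way.

\section{Moments of smeared observables}\label{app:moments}

The following standard consequences of clustering are used in Sections~\ref{sec:main} and~\ref{sec:mie}.

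\begin{lemma}\label{lem:moments}
Let $a,b$ be real functions on edges, bounded by $1/L$ and supported in $\Lambda_{10L}$, with $\dist(\supp a,\supp b)\ge L$. Let $A,B$ be edge fields with $\omega(A_e)=\omega(B_e)=0$. Then, uniformly in $L$,
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\label{it:second} $\norm{A(a)}_\omega\le C[A]_3$ and $\norm{A(a)B(b)}_\omega\le C[A]_3[B]_3$;
\item\label{it:fourth} $\omega(K^\ell(a)^4)\le C_\ell$ for every finite $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:second} Normalize $[A]_3=[B]_3=1$. Truncating $A_e$ and $A_{e'}$ at radius $|e-e'|/3$, and using Proposition~\ref{prop:facts}\ref{it:cluster}, we get
\[
|\omega(A_eA_{e'})|\le C(1+|e-e'|)^{-3}.
\]
This is summable in $e'$, so
\begin{equation}\label{eq:cov}
\sum_{e,e'}|a(e)\,a(e')\,\omega(A_eA_{e'})|\le C ,
\end{equation}
which gives the first bound.

Next, let $A'$ and $B'$ be obtained from $A(a)$ and $B(b)$ by truncating every term at radius $L/4$. All four operators have norm $\Or(L)$, and the truncation errors have norm $\Or(L^{-2})$. Hence $\norm{A(a)B(b)-A'B'}\le C/L$. The supports of $A'$ and $B'$ are at distance at least $L/2$, and therefore
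\[
\norm{A'B'}_\omega^2=\omega(A'^2B'^2)\le\omega(A'^2)\,\omega(B'^2)+CL^8\eu^{-cL}\le C .
\]

\ref{it:fourth} Given four edges, let $d$ be the largest distance between the two groups, over all splittings into two non-empty groups. The four edges have diameter at most $3d$. Hence at most $CL^2(1+d)^6$ quadruples in $\supp a$ have a given value of $d$.

By clustering, $\omega(K^\ell_{e_1}\cdots K^\ell_{e_4})$ equals the product of the expectations of the two optimal groups, up to an error $C_\ell\eu^{-cd}$. This product vanishes if one group is a single edge. Otherwise it is a product of two covariances. After summing against the weights $a(e_1)\cdots a(e_4)$, the covariances contribute a bounded amount by \eqref{eq:cov}, and the errors contribute at most $C_\ell L^{-2}$.
\end{proof}

\end{document}
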